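\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcounter{claims}[theorem]
\newtheorem{claim}[claims]{Claim}
\newtheorem*{thmA}{Theorem \ref{thm:char}}
\newtheorem*{thmB}{Theorem \ref{thm:sharp}}
\newtheorem*{thmC}{Theorem \ref{thm:prime}}
\newtheorem*{thmD}{Theorem \ref{thm:notprime}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question*}{Question}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\cat}{{}^\frown}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\emp}{\langle\rangle}
\renewcommand\labelenumi{(\arabic{enumi})}

\begin{document}

\title{Degrees of Categoricity Above Two Jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The degree of categoricity of a computable structure is the least Turing degree, if there is one, that computes isomorphisms between all of its computable copies. Csima and Rossegger characterized the strong degrees of categoricity above $\mathbf{0}''$, but it is now known that some degrees of categoricity are not strong. We characterize all degrees of categoricity, and all categoricity spectra, above $\mathbf{0}''$. A degree $\mathbf{d}\geq\mathbf{0}''$ is a degree of categoricity exactly when it is the least degree computing a path through each ill-founded member of some computable sequence of trees. We prove that this is false with $\mathbf{0}'$ in place of $\mathbf{0}''$. We also answer the question of Bazhenov and Marchuk about degrees of categoricity of prime models for all degrees above $\mathbf{0}^{(\omega)}$ and for strong degrees above $\mathbf{0}''$: in both cases, being prime imposes only the known bound $\mathbf{0}^{(\omega+1)}$. By contrast, above each $\mathbf{0}^{(n)}$ there is an arithmetical degree of categoricity that no prime model has.
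\end{abstract}

\section{Introduction}

Suppose that we are handed two computable copies of $(\omega,<)$ and asked for the isomorphism between them. We can guess the image of one element, then the image of another, and so on. A wrong guess may look correct for a long time, but eventually it is refuted. The finite sequences of guesses form a computable tree, and our task is to find its infinite path. The same is true of any two computable structures, except that the tree may have many paths or none. So a computable structure gives us a sequence of trees, one for each program that might describe a copy of it. How special are the problems that arise in this way? Is every sequence of trees as hard as the problem of matching up the copies of some structure?

\begin{definition}[Fokina, Kalimullin, and Miller \cite{FKM}]
A computable structure $\mc{A}$ is \emph{$\mathbf{d}$-computably categorical} if $\mathbf{d}$ computes an isomorphism from $\mc{A}$ to each of its computable copies. These degrees $\mathbf{d}$ form the \emph{categoricity spectrum} of $\mc{A}$. A least element of the spectrum is the \emph{degree of categoricity} of $\mc{A}$. It is a \emph{strong} degree of categoricity if there are two computable copies of $\mc{A}$ such that it is computed by all isomorphisms between them.
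\end{definition}

The central problem about this notion is to say which degrees occur. Fokina, Kalimullin, and Miller realized the degrees d.c.e.\ in and above $\mathbf{0}^{(n)}$. Csima, Franklin, and Shore \cite{CFS} extended this to computable successor ordinals, and proved that only hyperarithmetical degrees occur. Csima, Deveau, Harrison-Trainor, and Mahmoud \cite{CDHM} realized the degrees c.e.\ in and above $\mathbf{0}^{(\alpha)}$ for limit $\alpha$, and Csima and Ng \cite{CN} realized all $\Delta^0_2$ degrees. Anderson and Csima \cite{AC} found a $\Sigma^0_2$ degree that does not occur.

The first characterization is due to Csima and Rossegger \cite{CR}, building on work of Turetsky \cite{Tur}. They call a degree \emph{treeable} if it is the least degree of a path through a computable subtree of $\omega^{<\omega}$. They show that strong degrees of categoricity are treeable, and that the converse holds above $\mathbf{0}''$. Structures whose degree of categoricity is not strong were found in \cite{BKY,CS}, and a recent preprint \cite{Pre} gives degrees of categoricity that are not treeable, and so are not strong for any structure. Thus one tree is not enough, and we use a sequence.

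\begin{definition}
The \emph{path spectrum} of a uniformly computable sequence $(T_i)_{i\in\omega}$ of subtrees of $\omega^{<\omega}$ is the set of degrees $\mathbf{d}$ such that each $T_i$ which has a path has a $\mathbf{d}$-computable path.
\end{definition}

\noindent The paths need not be computed uniformly in $i$. Our main result comes in two halves.

\begin{theorem}\label{thm:char}
A set of degrees above $\mathbf{0}''$ is a categoricity spectrum if and only if it is a path spectrum. In particular, a degree $\mathbf{d}\geq\mathbf{0}''$ is a degree of categoricity if and only if it is the least element of a path spectrum.
\end{theorem}

\begin{theorem}\label{thm:sharp}
There is an arithmetical degree $\mathbf{d}\geq\mathbf{0}'$ which is the least element of a path spectrum but is not a degree of categoricity.
\end{theorem}

The two jumps in Theorem \ref{thm:char} are used, as in \cite{Tur,CR}, to find the outcomes of strategies, and one might expect a better construction to do without them. Theorem \ref{thm:sharp} shows that no construction can. The reason is that the computable copies of a structure have a closure property that an arbitrary sequence of trees lacks. If two structures are hard enough to tell apart, one can build new copies by switching back and forth between them.

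We also consider prime models. A countable structure is a prime model of its theory exactly when each of its tuples has a principal type, or equivalently, when each automorphism orbit of tuples is first-order definable.

\begin{question*}[Bazhenov and Marchuk \cite{BM}]
Which degrees are degrees of categoricity of computable prime models?
\end{question*}

\noindent Bazhenov and Marchuk showed that such a degree is at most $\mathbf{0}^{(\omega+1)}$. In \cite{CDHM}, the degrees c.e.\ in and above $\mathbf{0}^{(\omega)}$ were realized by prime models, and it was observed that prime models accounted for every degree of categoricity below $\mathbf{0}^{(\omega+1)}$ known at the time. The next two theorems show how far this pattern persists.

\begin{theorem}\label{thm:prime}
A degree $\mathbf{d}\geq\mathbf{0}''$ is the strong degree of categoricity of a computable prime model if and only if it is treeable and $\mathbf{d}\leq\mathbf{0}^{(\omega+1)}$. A degree $\mathbf{d}\geq\mathbf{0}^{(\omega)}$ is the degree of categoricity of a computable prime model if and only if $\mathbf{d}\leq\mathbf{0}^{(\omega+1)}$.
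\end{theorem}

\begin{theorem}\label{thm:notprime}
For each $n$ there is an arithmetical degree of categoricity $\mathbf{d}\geq\mathbf{0}^{(n)}$ which is not the degree of categoricity of any computable prime model.
\end{theorem}

\noindent For $n\geq 2$, the degrees in Theorem \ref{thm:notprime} are not treeable, by Theorem \ref{thm:prime}. So they are further examples of degrees of categoricity that are not strong. We do not characterize the degrees of categoricity outside the cone above $\mathbf{0}''$, nor the non-strong degrees of prime models.

Theorems \ref{thm:char} and \ref{thm:prime} come from a single construction. Its cubes, temporary labels, and way of waiting for a copy to respond are taken from Turetsky \cite{Tur}, and Theorem \ref{thm:char} needs little beyond his ideas. To obtain prime models we combine them with Morozov's coding of a tree by one group for each level (see \cite{KM}). Theorems \ref{thm:sharp} and \ref{thm:notprime} use Harrington's method of pulling a tree down through the jump hierarchy (see \cite{HG,Sim}), arranged so as to produce effective strategies in back-and-forth games. For Theorem \ref{thm:sharp} we also prove a variant of the Ash--Knight theorem on pairs of structures \cite{AK}. We have seen only parts of \cite{Pre}, and no proof here depends on it.

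\section{Path Spectra}

We begin with the easy direction of Theorem \ref{thm:char}, and with a simple way of giving a path spectrum a least element.

We may assume that structures have domain $\omega$ and that languages are computable and relational, a constant being treated as a unary relation. For a given language, $(\mc{M}_e)_{e\in\omega}$ lists the partial computable atomic diagrams. The \emph{index set} of $\mc{A}$ is the set of $e$ such that $\mc{M}_e$ is total and $\mc{M}_e\cong\mc{A}$. Trees are nonempty, and $[T]$ is the set of paths through $T$.

A $\Pi^0_2$ class $\{X\in\omega^\omega:\forall n\,\exists m\,R(n,X\res m)\}$ can be replaced, uniformly, by a computable tree whose paths are the joins of its members with their Skolem functions. The same degrees compute a member of the class and a path through the tree. So we may define path spectra using uniformly $\Pi^0_2$ classes instead of trees.

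\begin{lemma}\label{lem:easy}
Every categoricity spectrum is a path spectrum.
\end{lemma}
\begin{proof}
The statement ``$\mc{M}_e$ is total and $f$ is an isomorphism from $\mc{A}$ onto $\mc{M}_e$'' is $\Pi^0_2$ in $f$, uniformly in $e$.
\end{proof}

\begin{lemma}\label{lem:leftmost}
Let $Z=\emptyset^{(n)}$, and let $T$ be a $Z'$-computable tree with lexicographically least path $D$. Suppose that $D\leq_T Z\oplus X\oplus Y$ whenever $X$ and $Y$ are distinct paths through $T$. Then the degree of $Z\oplus D$ is the least element of a path spectrum.
\end{lemma}
\begin{proof}
For each string $\sigma$, let
\[ P_\sigma=\{Z\oplus X: X\in[T]\text{ and }X\res|\sigma|\leq_{\mathrm{lex}}\sigma\}.\]
These classes are uniformly $\Pi^0_2$, because $Z$ is a $\Pi^0_2$ singleton and $\Pi^0_1(Z')$ classes are $\Pi^0_2(Z)$. Each nonempty $P_\sigma$ contains $Z\oplus D$. Conversely, suppose that $\mathbf{x}$ computes a member of each nonempty $P_\sigma$. Then it computes $Z$ and some $X\in[T]$. If $X\neq D$, choose $\sigma\subset D$ with $\sigma\not\subset X$. From $P_\sigma$ we see that $\mathbf{x}$ computes a path $Y\neq X$. In either case $\mathbf{x}$ computes $Z\oplus D$.
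\end{proof}

\section{Coding a Sequence of Trees}

The following condition on a tree will make the structure built from it prime.

\begin{definition}
For a tree $T$, let $T^{[0]}=T$, and let $T^{[k+1]}$ be the tree of strings which have extensions in $T^{[k]}$ of every greater length. We call $T$ \emph{tame} if for each $n$ there is $k$ such that every string of length $n$ in $T^{[k]}$ lies on a path through $T$.
\end{definition}

We attach an infinite-dimensional cube to each node of a tree, in such a way that moving a cube nontrivially requires a path. Left alone, such a structure has copies that code far more than these paths. To prevent this, the origin of each cube carries labels that its other points do not yet have, and we pass those labels on only after the potential copies have shown where their origins are. A potential copy may stop responding, so we make one version of each cube for each guess about their behavior.

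\begin{lemma}\label{lem:constr}
Let $(T_i)_{i\in\omega}$ be a uniformly computable sequence of trees, and let $T=\{\emp\}\cup\{i\cat\sigma:\sigma\in T_i\}$. There is a computable structure $\mc{A}$ such that:
\begin{enumerate}
\item If $T_i$ has a path, then $\mc{A}$ has a computable copy $\mc{A}_i$ such that every isomorphism from $\mc{A}$ to $\mc{A}_i$ computes a path through $T_i$.
\item $\mc{A}$ is $\mathbf{d}$-computably categorical for each $\mathbf{d}\geq\mathbf{0}''$ in the path spectrum of $(T_i)_{i\in\omega}$.
\item If $T$ is tame, then $\mc{A}$ is prime.
\end{enumerate}
\end{lemma}
\begin{proof}
We build a structure $\mc{S}$, and obtain $\mc{A}$ by naming a constant.

\medskip\noindent\emph{Nodes and cubes.}
List $\omega^{<\omega}$ computably and without repetition as $\sigma_0,\sigma_1,\ldots$, with each string after its proper initial segments. An \emph{outcome} is either $\infty$ or a pair $(k,t)$ with $k\in\omega$ and $t\in\omega\cup\{\infty\}$. A \emph{node} is a finite sequence $v$ of outcomes. Put $\sigma(v)=\sigma_{|v|}$, and call $|\sigma(v)|$ the \emph{level} of $v$. The \emph{parent} of $v\neq\emp$ is $v\res m$, where $\sigma_m$ is $\sigma(v)$ with its last entry removed. The words child and descendant refer to this parent relation.

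For each node $v$, let $W_v$ consist of the finite sets of children of $v$. For $n\geq1$, let $V_n$ consist of the finite sets of nodes of level $n$. We regard these sets as pairwise disjoint and call them \emph{cubes}. Their \emph{origins} $0_v\in W_v$ and $0_n\in V_n$ are their copies of the empty set. Each cube is a vector space over $\mathbb{F}_2$ under symmetric difference. Let $\partial\colon V_{n+1}\to V_n$ be the linear map taking each node to its parent.

The structure $\mc{S}$ has a unary relation for each cube, and the following binary relations.
\begin{itemize}
\item $E(x,y)$: $x$ and $y$ are in the same cube.
\item $\Delta_w(x,y)$, for each node $w$: $x$ and $y$ are in the same cube and $x+y=\{w\}$.
\item $\Pi(x,y)$: $x\in V_n$, $y\in V_m$, $n<m$, and $x=\partial^{m-n}y$.
\item $R(x,y)$: $x\in V_{n+1}$, $y\in W_v$ for a node $v$ of level $n$, and $y$ is the set of children of $v$ in $x$.
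\item $P(x,y)$: $x\in W_u$, $y\in W_v$ for a child $v$ of $u$, and $v\in x$ if and only if $|y|$ is odd.
\end{itemize}
There are also elements $\ell_j$ for $j\in\omega$, each named by a unary relation. To give a point $y$ the \emph{label} $j$, we add one new element $z$ and declare a ternary relation $L(z,y,\ell_j)$.

Each node has a counter $h_s(v)$, which starts at $0$ and increases by at most one at each stage. By stage $s$, the origin $0_v$ has received the labels $j\leq h_s(v)+1$, and the other points of $W_v$ have received the labels $j<h_s(v)$. The counters will be computable, so $\mc{S}$ is computable. Call $v$ \emph{alive} if its counter is unbounded, and \emph{dead} otherwise. If $v$ is alive, all points of $W_v$ have all labels. If $v$ is dead with final counter $h$, then $0_v$ is the only point of $W_v$ with label $h$, and the only one with label $h+1$.

\medskip\noindent\emph{Strategies.}
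Let $a^e_v$ be the first element of $\mc{M}_e$, if any, which is seen to be in $W_v$ and to have label $0$. Fix a computable list of the nodes with each node after its proper initial segments, and a pairing function with $\langle e,0\rangle\leq\langle e,n\rangle$.

Each node $g$, say with $|g|=\langle e,n\rangle$, has a strategy which watches $\mc{M}_e$. All strategies run in parallel. Let $p_0,p_1,\ldots$ list the functions from $\{u:u\subseteq g\}\cup\{*\}$ to $\omega$. The strategy goes through \emph{phases} $k=0,1,\ldots$. Phase $k$ \emph{controls} the nodes $v\supseteq g\cat(k,\infty)$. The parent of a controlled node is either controlled or an initial segment of $g$. In phase $k$, write $b_v=a^e_v$ for controlled $v$, and $b_u=p_k(u)$ for $u\subseteq g$.

Phase $k$ proceeds in \emph{rounds} $t=1,2,\ldots$. In round $t$, let $C$ be the set of the first $t$ controlled nodes. Wait for a stage $s$ at which, for each $v\in C$, $a^e_v$ is defined and has been seen to have label $h_s(v)+1$, and at which $\mc{M}_e$ has decided each of the following statements:
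\begin{itemize}
\item[(a)] $p_k(*)\in V_{n+1}$, and $b_u\in W_u$ for $u\subseteq g$;
\item[(b)] $P(b_u,b_v)$, for $v\in C$ with parent $u$;
\item[(c)] $R(p_k(*),b_v)$, for $v\in C$ of level $n$.
\end{itemize}
If they are all true, the round is \emph{completed}: we \emph{release} the pairs $(v,h_s(v))$ for $v\in C$ and begin the next round. Otherwise we begin phase $k+1$.

The \emph{true outcome} of $g$ is $\infty$ if its strategy has infinitely many phases. It is $(k,t)$ if the last phase is $k$ and exactly $t\leq\infty$ rounds are completed in that phase.

\medskip\noindent\emph{Counters.}
At stage $s$, consider each of the first $s$ nodes $v$, and let $h=h_s(v)$. Increase its counter if $\sigma(v)\in T$ and the following hold for each proper initial segment $g$ of $v$.
\begin{itemize}
\item If $v(|g|)=\infty$, then the strategy of $g$ has passed phase $h$.
\item If $v(|g|)=(k,t)$ with $t$ finite, then that strategy is now in phase $k$ and has completed exactly $t$ rounds of it.
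\item If $v(|g|)=(k,\infty)$, then phase $k$ of that strategy has released $(v,h)$.
\end{itemize}
This finishes the construction. Define $G$ by letting $G(m)$ be the true outcome of $G\res m$. Note that $G\leq_T\emptyset''$.

\begin{claim}\label{cl:alive}
A node $v$ is alive if and only if $\sigma(v)\in T$ and $v\subset G$.
\end{claim}
\begin{proof}
If $v(|g|)$ is not the true outcome of $g$, then the condition for $g$ permits only finitely many increases. If it is the true outcome and the counter stays at $h$, then that condition holds at all large stages.
\end{proof}

So $v\mapsto\sigma(v)$ is an isomorphism from the alive nodes, under the parent relation, onto $T$. In particular, children of dead nodes are dead.

A \emph{flow} is a set $F$ of children of alive nodes such that, for $n\geq1$, the set $F_n$ of its nodes of level $n$ is finite and $\partial F_{n+1}=F_n$. Let $\tau_F$ translate each $V_n$ by $F_n$, and each $W_v$ by the set of children of $v$ in $F$.

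\begin{claim}\label{cl:aut}
The automorphisms of $\mc{S}$ are the unique extensions of the maps $\tau_F$, for $F$ a flow. If $v\in F$, then $\tau_F$ computes a path through $T$ extending $\sigma(v)$. If $X\in[T]$, then $\{G\res m:m>0,\ \sigma_m\subset X\}$ is a flow, and $X\oplus\emptyset''$ computes its automorphism.
\end{claim}
\begin{proof}
An automorphism preserves the cubes and the relations $\Delta_w$, so it translates each cube. The relations $\Pi$ and $R$ make these translations compatible, and the labels fix $0_v$ for dead $v$. Conversely, each $\tau_F$ preserves the relations and labels, and extends uniquely and effectively to the remaining elements. Every member of a flow has a child in the flow, which can be read from $\tau_F$; following children gives a path. The last statement follows from Claim \ref{cl:alive}.
\end{proof}

\begin{claim}\label{cl:respond}
Let $\gamma\colon\mc{S}\to\mc{M}_e$ be an isomorphism, and let $|g|=\langle e,n\rangle$. If $v$ is dead and is controlled by a phase of the strategy of $g$, then $a^e_v=\gamma(0_v)$. Moreover, the true outcome of $g$ has the form $(k,\infty)$.
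\end{claim}
\begin{proof}
Let $h$ be the final counter of $v$. Then $a^e_v$ has label $h$: by definition if $h=0$, and because $(v,h-1)$ was released if $h>0$. So $a^e_v=\gamma(0_v)$.

Suppose that phase $k$ begins but completes only finitely many rounds. Then all the nodes $v$ it controls are dead, so $a^e_v=\gamma(0_v)$ for each of them. Everything that its last round waits for therefore appears, and the phase ends with a false statement. This excludes the outcomes $(k,t)$ with $t$ finite. It also shows that $p_k$ is not the function $u\mapsto\gamma(0_u)$, $*\mapsto\gamma(0_{n+1})$, since for that function (a)--(c) would be true. This excludes the outcome $\infty$.
\end{proof}

\begin{claim}\label{cl:cat}
$\mc{S}$ is $\mathbf{0}''$-computably categorical.
\end{claim}
\begin{proof}
Let $\gamma\colon\mc{S}\to\mc{M}_e$ be any isomorphism. Let $g=G\res\langle e,0\rangle$ have true outcome $(k,\infty)$, and let ``controlled'' refer to phase $k$ of its strategy. Define
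\[ b_v=\begin{cases} a^e_v&\text{if $v$ is controlled},\\ \gamma(0_v)&\text{if $v$ is dead},\\ p_k(v)&\text{if $v$ is alive and $v\subseteq g$}.\end{cases}\]
The cases cover all nodes, and by Claim \ref{cl:respond} they agree where they overlap. The map $v\mapsto b_v$ is $\emptyset''$-computable, since for dead $v$ we can find the final counter $h$ and search for the point with label $h$. Put $c_v=\gamma^{-1}(b_v)$, a finite set of children of $v$.

Call a node $v$ with parent $u$ \emph{faulty} if $P(b_u,b_v)$ fails. There are only finitely many faulty nodes. Indeed, if $u$ is dead then so is $v$, and $v$ is not faulty. If $u$ is alive and $v$ is controlled, then $v$ is not faulty by (b). In the remaining case $u\subseteq g$, and either $v\subseteq g$ or $v$ is dead; and a dead $v$ is faulty only if it belongs to the finite set $c_u$.

Go through the alive $u\subseteq g$ from longest to shortest. For each child $v$ of $u$ which is currently faulty, replace $b_u$ by its $\Delta_v$-neighbor. This repairs $v$, and the only other node it can affect is $u$, which is dealt with when we reach its parent. After these finitely many changes to the $b_u$ and $c_u$, no node is faulty.

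We show that $F=\bigcup_v c_v$ is a flow. Fix $n$. By Claim \ref{cl:respond}, the strategy of $G\res\langle e,n\rangle$ has a last phase, with infinitely many rounds. By (a) and (c) for that phase, there is $x\in V_{n+1}$ in $\mc{M}_e$ with $R(x,b_v)$ for all but finitely many alive $v$ of level $n$. For those $v$ we have $c_v\subseteq\gamma^{-1}(x)$. Since $c_v=\emptyset$ for dead $v$, the set $F_{n+1}$ is finite. The absence of faulty nodes gives $\partial F_{n+1}=F_n$ for $n\geq1$.

Thus $\theta=\gamma\circ\tau_F$ is an isomorphism with $\theta(0_v)=b_v$. The point $\theta(0_{n+1})$ is the unique $x$ such that $R(x,b_v)$ for every $v$ of level $n$. This condition is decidable in $\emptyset''$, uniformly in $n$. Its restriction to controlled nodes is $\Pi^0_1$. Its restriction to dead nodes is $\Pi^0_2$, as it says that $R(x,y)$ holds whenever $v$ has level $n$ and final counter $h$, and $y\in W_v$ has label $h$. Only finitely many other nodes exist. So $\emptyset''$ computes $\theta$ on the origins, and then, using $\Delta_w$, $L$, and the names of the $\ell_j$, on all of $\mc{S}$.
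\end{proof}

Let $\mc{A}=(\mc{S},0_1)$, and let $v_i$ be the alive node with $\sigma(v_i)=\langle i\rangle$.

\begin{claim}
$\mc{A}$ satisfies (1) and (2).
\end{claim}
\begin{proof}
Flows are closed under finite sums. So by Claim \ref{cl:aut}, for $x\in V_1$ we have $(\mc{S},x)\cong\mc{A}$ exactly when $x$ consists of nodes $v_i$ such that $T_i$ has a path. For (1), take $\mc{A}_i=(\mc{S},\{v_i\})$. For (2), Claim \ref{cl:cat} shows that each computable copy of $\mc{A}$ is $\emptyset''$-computably isomorphic to some such $(\mc{S},x)$. The degree $\mathbf{d}$ computes a path through $T_i$ for each of the finitely many $v_i\in x$. The sum of the corresponding flows gives a $\mathbf{d}$-computable isomorphism from $\mc{A}$ to $(\mc{S},x)$.
\end{proof}

\begin{claim}
If $T$ is tame, then $\mc{A}$ is prime.
\end{claim}
\begin{proof}
Let $\lambda_0(x)$ be a first-order formula saying that each $y$ with $R(x,y)$ has every label that occurs in its cube. Let $\lambda_{k+1}(x)$ be
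\[ \lambda_k(x)\wedge\forall z\,\Big[\exists x'\big(E(x',x)\wedge\Pi(x',z)\big)\rightarrow\exists y\big(E(y,z)\wedge\Pi(x,y)\wedge\lambda_k(y)\big)\Big].\]
For $x\in V_n$, the second conjunct says that for every $m>n$, $x$ is the projection of a point of $V_m$ satisfying $\lambda_k$. By induction, $\lambda_k(x)$ holds exactly when $x\subseteq U_k$, where $U_0$ is the set of children of alive nodes, and $U_{k+1}$ is the set of nodes in $U_k$ with descendants in $U_k$ at every greater level. For $k\geq1$, $U_k$ is the set of alive $v\neq\emp$ with $\sigma(v)\in T^{[k]}$.

Fix $n\geq2$. By tameness and Claim \ref{cl:aut}, for large $k$ the formula $\lambda_k$ defines within $V_n$ the set $\{F_n:F\text{ a flow}\}$. So the orbit of $0_n$ in $\mc{A}$ is defined by
\[ \varphi_n(x):\quad V_n(x)\wedge\lambda_k(x)\wedge\Pi(0_1,x).\]
Each element of $\mc{A}$ is first-order definable from $0_n$ for all large $n$: use $\Pi$ and $R$ to reach the origins of cubes at earlier levels, the relations $\Delta_w$ to reach their other points, and $L$ for the elements added by labelling. So each tuple $\bar a$ is the unique solution of some formula $\psi(0_n,\bar y)$. Its orbit is defined by $\exists x(\varphi_n(x)\wedge\psi(x,\bar y))$.
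\end{proof}

This proves the lemma.
\end{proof}

\begin{thmA}
A set of degrees above $\mathbf{0}''$ is a categoricity spectrum if and only if it is a path spectrum. In particular, a degree $\mathbf{d}\geq\mathbf{0}''$ is a degree of categoricity if and only if it is the least element of a path spectrum.
\end{thmA}
\begin{proof}
One direction is Lemma \ref{lem:easy}. For the other, apply Lemma \ref{lem:constr} to a sequence whose path spectrum lies above $\mathbf{0}''$. The categoricity spectrum of $\mc{A}$ is contained in the path spectrum by (1), and contains it by (2).
\end{proof}

\section{Prime Models}

A tree which witnesses that $\mathbf{d}$ is treeable may be far from tame. We will repair this by adding a path above every node. The new paths do no harm as long as each of them computes $\mathbf{d}$, and this is where the bound $\mathbf{0}^{(\omega+1)}$ enters.

\begin{lemma}\label{lem:tame}
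There is a tame computable tree $H$ which has a path, and all of whose paths compute $\emptyset^{(\omega+1)}$.
\end{lemma}
\begin{proof}
Identify $\omega$ computably with the set of pairs $(j,x)$, where $j\leq\omega$ and $x\in\omega$. Given $f\in\omega^\omega$, put
\[ K_0=\emptyset,\qquad K_{j+1}=\{x:f(j,x)>0\},\qquad K_\omega=\{\langle j,x\rangle:j<\omega,\ f(j,x)>0\}.\]
Consider the following $\Pi^0_1$ conditions on $f$. For $j<\omega$, if $f(j,x)=0$ then $\Phi_x^{K_j}(x)$ diverges, and if $f(j,x)=s+1$ then it halts in exactly $s$ steps. If $\Phi_x^{K_\omega}(x)$ halts, then it does so within $f(\omega,x)$ steps. Let $H$ consist of the strings $\sigma$ from whose values no violation can be seen in $|\sigma|$ steps.

By induction on $j$, a path has $K_j=\emptyset^{(j)}$, and has one possible value at each $(j,x)$ with $j<\omega$. At $(\omega,x)$ it may have any value which bounds the halting time of $\Phi_x^{\emptyset^{(\omega)}}(x)$, if that halts. So paths exist and compute $\emptyset^{(\omega+1)}$. Say that a string is \emph{wrong} at a position if no path has its value there. A string which is nowhere wrong lies on a path.

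Suppose that $\sigma$ is wrong at $(j,x)$, with $j<\omega$. This is witnessed by a finite computation from $\emptyset^{(j)}$. If $j=0$, then $\sigma$ has no long extensions in $H$. If $j>0$, then every long enough extension of $\sigma$ in $H$ is wrong at some $(j-1,y)$. By induction, $\sigma\notin H^{[j+1]}$.

Suppose that $\sigma$ is wrong at $(\omega,x)$. Then $\Phi_x^{\emptyset^{(\omega)}}(x)$ halts, and queries only pairs $\langle j,y\rangle$ with $j$ below some $j_x$. Every long enough extension of $\sigma$ in $H$ is wrong at some such $(j,y)$, so $\sigma\notin H^{[j_x+1]}$.

These bounds depend only on the position at which $\sigma$ is wrong. Strings of length $n$ involve finitely many positions, so $H$ is tame.
\end{proof}

\begin{thmC}
A degree $\mathbf{d}\geq\mathbf{0}''$ is the strong degree of categoricity of a computable prime model if and only if it is treeable and $\mathbf{d}\leq\mathbf{0}^{(\omega+1)}$. A degree $\mathbf{d}\geq\mathbf{0}^{(\omega)}$ is the degree of categoricity of a computable prime model if and only if $\mathbf{d}\leq\mathbf{0}^{(\omega+1)}$.
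\end{thmC}
\begin{proof}
The conditions are necessary, because computable prime models are $\mathbf{0}^{(\omega+1)}$-computably categorical \cite{BM} and strong degrees of categoricity are treeable \cite{CR}.

Let $\mathbf{0}''\leq\mathbf{d}\leq\mathbf{0}^{(\omega+1)}$, and let $\mathbf{d}$ be the least degree of a path through the computable tree $U$. Write $2\sigma$ for $\sigma$ with all entries doubled, and put
\[ T_0=\{2\sigma:\sigma\in U\}\cup\{2\sigma\cat1\cat\tau:\sigma\in U,\ \tau\in H\}.\]
Each path through $T_0$ computes a path through $U$ or through $H$. So $\mathbf{d}$ is also the least degree of a path through $T_0$. A string in $T_0$ which lies on no path has the form $2\sigma\cat1\cat\tau$, and such a string is in $T_0^{[k]}$ exactly when $\tau\in H^{[k]}$. Hence $T_0$ is tame. Let $T_i=\{\emp\}$ for $i>0$. The tree $T$ of Lemma \ref{lem:constr} is then tame, so $\mc{A}$ is prime. It has degree of categoricity $\mathbf{d}$, and the copies $\mc{A}$ and $\mc{A}_0$ show that this degree is strong.

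The second statement follows, since every degree between $\mathbf{0}^{(\omega)}$ and $\mathbf{0}^{(\omega+1)}$ contains the unique path through some computable tree (see \cite{CR}).
\end{proof}

\section{Effective Back-and-forth Games}

We now prepare for the negative results. A \emph{partial isomorphism} is a finite injective map which preserves all relations and their negations. It \emph{covers} $n$ if its domain and range both contain $\{0,\ldots,n\}$.

\begin{definition}
Let $\mc{A}$ and $\mc{B}$ be computable structures. A partial isomorphism $p$ from $\mc{A}$ to $\mc{B}$ is \emph{$k$-good over $Z$} if there is a $Z$-computable family of partial isomorphisms $(p_s)_{s\in\omega^{\leq k}}$ such that $p_{\emp}=p$, and $p_{s\cat n}$ extends $p_s$ and covers $n$.
\end{definition}

\noindent Thus $Z$ computes a strategy for surviving $k$ rounds of the back-and-forth game. Being $k$-good over $Z$ is $\Sigma^0_3(Z)$, uniformly in $p$, $k$, and the indices of the structures. A $k$-good map preserves first-order formulas of quantifier rank at most $k$.

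The theorem of Ash and Knight on pairs of structures \cite{AK} assumes that the back-and-forth relations are c.e. We will have only a $\emptyset'$-computable strategy, so we prove the version we need.

\begin{lemma}\label{lem:pairs}
Let $m\geq1$, and suppose that the empty map from $\mc{A}$ to $\mc{B}$ is $2m$-good over $\emptyset'$. For each set $C\leq_T\emptyset^{(m)}$ there is a uniformly computable sequence of structures $\mc{N}_x$ such that $\mc{N}_x\cong\mc{A}$ if $x\in C$, and $\mc{N}_x\cong\mc{B}$ if $x\notin C$.
\end{lemma}
\begin{proof}
Let $(p_s)$ witness goodness. A tuple will mean a finite sequence, possibly with repetitions, from one of $\mc{A}$ and $\mc{B}$, tagged by that structure. For $1\leq j\leq2m$, let $\sim_j$ be the equivalence relation on tuples generated by the pairs $(\bar a,p_s(\bar a))$, where $|s|\leq2m-j$ and $\bar a$ is from the domain of $p_s$. Two tuples of length $n$ are $\sim_0$-equivalent if they satisfy the same atomic formulas in equality and the first $n$ relation symbols.

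The relation $\sim_0$ is computable, and the others are c.e.\ in $\emptyset'$. Each $\sim_{j+1}$ refines $\sim_j$. All are preserved by passing to initial segments, and for $j\geq1$ they are preserved by any re-indexing of the tuples. The two empty tuples are $\sim_{2m}$-equivalent. Finally,
\begin{equation}\label{eq:forth}
\text{if $\bar a\sim_{j+1}\bar b$, then for each $\bar c$ there is $\bar d$ with $\bar a\bar c\sim_j\bar b\bar d$.}
\end{equation}
This holds in both directions for a generating pair, by extending $p_s$ once, and so it holds along any chain of generating pairs.

Let $\mc{C}$ be $\mc{A}$ or $\mc{B}$. A \emph{$j$-description} of $\mc{C}$ is a sequence of tuples $(t_n)_{n\in\omega}$ such that, for some surjection $\pi\colon\omega\to\mc{C}$, we have $t_n\sim_j\pi\res n$ for all $n$.

\begin{claim}
Let $i<m$, $Z=\emptyset^{(i)}$, and $j=2i$. From an index for a $Z'$-computable $(j+2)$-description of $\mc{C}$, we can compute an index for a $Z$-computable $j$-description of $\mc{C}$, without knowing which structure $\mc{C}$ is.
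\end{claim}
\begin{proof}
Note that $\sim_j$ is c.e.\ in $Z$ and $\sim_{j+1}$ is c.e.\ in $Z'$. Let $\pi$ be the surjection for the given description. By re-indexing, $Z'$ computes for each $\eta\in\omega^{<\omega}$ a tuple $t(\eta)\sim_{j+2}\pi\eta$, where $\pi\eta$ is the composition.

Let $w_0$ be the empty tuple of $\mc{A}$. We define a partial $Z'$-computable function $Q$ on sequences of tuples $(w_0,\ldots,w_r)$. Put $\eta_0=\emp$. For each $l<r$ in turn, search for a proper extension $\eta_{l+1}$ of $\eta_l$ which ends in $l$ and satisfies $t(\eta_{l+1})\sim_{j+1}w_{l+1}$. If all the searches succeed, let $Q(w_0,\ldots,w_r)=t(\eta_r\cat r)$. In that case,
\begin{equation}\label{eq:anchor}
w_l\sim_{j+1}\pi\eta_l\quad\text{for all }l\leq r.
\end{equation}
Let $Q_s$ be a $Z$-computable approximation which converges to $Q$ wherever $Q$ is defined.

Say that a tuple $u$ \emph{lies over} $w$ if $w\bar d\sim_j u$ for some $\bar d$. This is c.e.\ in $Z$. Working with oracle $Z$, we maintain a stack $(w_0,\ldots,w_r)$, guesses $v_0,\ldots,v_{r-1}$, and a tuple $u$ which lies over every member of the stack. Initially $r=0$ and $u=w_0$. At stage $s$ we act as follows.
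\begin{itemize}
\item If $Q_s(w_0,\ldots,w_l)$ is undefined or differs from $v_l$ for some $l<r$, cut the stack back to $(w_0,\ldots,w_l)$ for the least such $l$. Leave $u$ unchanged.
\item Otherwise, if $Q_s(w_0,\ldots,w_r)$ is a tuple $\bar a a$ with $|\bar a|=|w_r|$, search for $s$ steps for $\bar c$ such that $\bar a\bar c\sim_j u$ and $\bar a\bar c a$ lies over each of $w_0,\ldots,w_r$. If one is found, put $v_r=\bar a a$, add $w_{r+1}=\bar a\bar c a$ to the stack, and replace $u$ by $w_{r+1}$.
\end{itemize}

We show by induction on $r$ that the stack eventually has a permanent initial segment $(w_0,\ldots,w_r)$, on which $Q$ is defined. This is clear for $r=0$. Assume it for $r$, and let
\[ \bar a a=Q(w_0,\ldots,w_r)\sim_{j+2}\pi(\eta_r\cat r).\]
By \eqref{eq:forth} and re-indexing, for every $\bar c$ there is $\zeta$ with
\[ \bar a\bar c a\sim_{j+1}\pi(\eta_r\cat\zeta\cat r).\]
Consequently $Q(w_0,\ldots,w_r,\bar a\bar c a)$ is defined. Also, by \eqref{eq:forth} and \eqref{eq:anchor}, $\bar a\bar c a$ lies over each of $w_0,\ldots,w_r$. Since $\bar a\sim_{j+1}w_r$ and the current $u$ lies over $w_r$, \eqref{eq:forth} gives $\bar c$ with $\bar a\bar c\sim_j u$.

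Now wait until the approximations to $Q(w_0,\ldots,w_l)$ have settled for $l\leq r$. An entry $w_{r+1}$ added with an incorrect guess $v_r$ is removed. If there is no entry $w_{r+1}$, then by the previous paragraph the search eventually adds one with the correct guess. An entry with the correct guess is now permanent, and $Q$ is defined on the resulting sequence. This completes the induction.

The strings $\eta_r$ for the permanent entries have as their union a surjection $\eta\colon\omega\to\omega$. Each value of $u$ is $\sim_j$-equivalent to an initial segment of every later value, and the permanent $w_r$ occur among these values. By \eqref{eq:anchor}, each value of $u$ is therefore $\sim_j$-equivalent to $(\pi\circ\eta)\res|u|$. Their lengths are unbounded, so they yield a $Z$-computable $j$-description of $\mc{C}$.
\end{proof}

Given $x$, let $t_n=(0,\ldots,n-1)$, taken in $\mc{A}$ if $x\in C$ and in $\mc{B}$ otherwise. This is a $\emptyset^{(m)}$-computable $2m$-description of the desired structure, uniformly in $x$. Applying the claim $m$ times gives a computable $0$-description, again uniformly. This decides all atomic facts, including equalities, about the values of its surjection. Deleting repetitions gives $\mc{N}_x$.
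\end{proof}

\section{Degrees That Are Not Realized}

We will build a function $D$ with two properties that work against each other. The first is that any isomorphism computed by $D$ yields effective strategies for games of every finite length. This forces a structure which is categorical relative to $D$ to have a simple index set, and hence a simply defined spectrum. The second is that any simply defined class containing $D$ has a member which does not compute $D$.

We use some standard facts about a function $X$ which is $1$-generic over $Z$. It meets or avoids every $Z$-c.e.\ set of strings; $(Z\oplus X)'$ is computed from $Z'\oplus X$ by a procedure independent of $X$; and $Z'\not\leq_T Z\oplus X$.

\begin{lemma}\label{lem:tower}
For every set $Z$ there is a $Z'$-computable tree whose paths are distinct functions $D,Y_0,Y_1,\ldots$, with $D$ lexicographically least, such that:
\begin{enumerate}
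\item $D$ is arithmetical in $Z$, and $D\leq_T Z\oplus X\oplus Y$ for any two distinct paths $X$ and $Y$. However, $D\not\leq_T Z\oplus Y_k$ for each $k$.
\item Each $\Pi^0_7$ property of $Z\oplus D$ holds of $Z\oplus Y_k$ for all large $k$.
\item Let $(U_n)_{n\in\omega}$ be uniformly $Z$-c.e.\ sets of strings, each closed under extension and containing an initial segment of $D$. For each $k$ and each $\delta\subset D$ there is a $Z$-computable family of strings $(\tau_s)_{s\in\omega^{\leq k}}$ with $\delta\subseteq\tau_{\emp}$ and $\tau_s\subseteq\tau_{s\cat n}\in U_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $Z_j=Z^{(j)}$ and $N=7$. We build $Z_{j+1}$-computable trees $S_j$ for $j=N,\ldots,0$. The required tree is $S_0$. Think of an even entry $2e$ on a path as a request to meet the $e$th c.e.\ set of strings, and of an odd entry as making no request.

\medskip\noindent\emph{The top tree.}
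Let $B(x)$ be the maximum of $x$ and all outputs and running times of halting computations $\Phi_e^{Z_j}(y)$ with $j\leq N$ and $e,y\leq x$. Then $B\leq_T Z_{N+1}$. If $f(x)\geq B(x)$ for almost all $x$, then $Z\oplus f$ computes $Z_1,Z_2,\ldots,Z_{N+1}$ in turn.

Fix a computable sequence $(o_i,e_i)_{i\in\omega}$ in which each member of $(\omega\cup\{\infty\})\times\omega$ occurs infinitely often. We define functions $D^N$ and $Y^N_k$ simultaneously. At step $i$, their restrictions to $i$ form a finite set of strings. Let $x_i\geq i$ be the least number bounding the codes of $\nu$ and $\nu\cat2e_i$ for each of these strings $\nu$. Let $b_i$ be the least odd number above $B(x_i)+2^N+2e_i$. Put
\[ D^N(i)=\begin{cases}2e_i&\text{if }o_i=\infty,\\ b_i&\text{otherwise},\end{cases}
\qquad
Y^N_k(i)=\begin{cases}D^N(i)&\text{if }i<k,\\ b_i+2&\text{if }i=k,\\ 2e_i&\text{if }i>k\text{ and }o_i=k,\\ b_i&\text{otherwise}.\end{cases}\]
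Let $S_N$ be the set of their initial segments. It is $Z_{N+1}$-computable, its paths are exactly $D^N$ and the $Y^N_k$, and $D^N$ is lexicographically least. Every path takes every even value. Given two distinct paths, for all large $i$ at least one of them has the value $b_i$ at $i$.

\medskip\noindent\emph{Pulling down.}
Suppose that $S_{j+1}$ has been defined. Choose uniformly $Z_{j+1}$-computable trees $S_{j+1}[s]$ which converge pointwise to $S_{j+1}$. Let $(O^j_e)_{e\in\omega}$ be the standard list of $Z_j$-c.e.\ sets of strings closed under extension. Define a partial map $\Gamma_j$ on strings by letting $\Gamma_j(\emp)=\emp$, and obtaining $\Gamma_j(\nu\cat a)$ in three steps.
\begin{itemize}
\item[(i)] Start with $\Gamma_j(\nu)\cat a$.
\item[(ii)] If $a=2e$ and this string has an extension in $O^j_e$, pass to the first such extension enumerated.
\item[(iii)] If $|\nu\cat a|$ is a perfect square, append $2s+1$, where $s\geq|\nu\cat a|$ is least with $\nu\cat a\in S_{j+1}[s]$. If there is no such $s$, then $\Gamma_j(\nu\cat a)$ is undefined.
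\end{itemize}
The map $\Gamma_j$ is partial $Z_{j+1}$-computable, and is defined on all of $S_{j+1}$. Let $S_j$ consist of all initial segments of the strings produced by (i) and (ii), for arbitrary $a$ and for $\nu$ in the domain of $\Gamma_j$. This tree is $Z_{j+1}$-computable: reading a string from the left, we can recover each $a$, compute the result of (ii), and check any value of $s$ that it claims in (iii).

For $X\in\omega^\omega$, the strings $\Gamma_j(X\res n)$ are all defined exactly when $X\in[S_{j+1}]$. Indeed, if they are all defined, then each initial segment of $X$ is in $S_{j+1}[s]$ for infinitely many $s$. So $\Gamma_j$ induces a $Z_{j+1}$-computable bijection from $[S_{j+1}]$ to $[S_j]$, which preserves the lexicographic order.

For $X^N\in[S_N]$, write $X^j$ for its image in $[S_j]$. Each $X^j$ takes every even value. So by (ii), $X^j$ is $1$-generic over $Z_j$ for $j<N$. Put $D=D^0$ and $Y_k=Y^0_k$.

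\begin{claim}
Statement (1) holds.
\end{claim}
\begin{proof}
Clearly $D\leq_T Z_{N+1}$. Let $\ell(\nu)$ be the length of $\Gamma_0\circ\cdots\circ\Gamma_{N-1}(\nu)$. The function $\ell$ is partial $Z_N$-computable and is defined on $S_N$. By (i), for each $X^N\in[S_N]$ the value $X^N(i)$ appears in $X^0$ at position $\ell(X^N\res i)$.

Let $i$ be larger than an index for $\ell$. If $X^N(i)=2e_i$, then $\ell(X^N\res(i+1))\leq B(x_i)$. Otherwise $X^N(i)$ is odd. Each $\Gamma_j$ turns an odd entry into at most two odd entries, so in this case
\[ \ell(X^N\res(i+1))\leq\ell(X^N\res i)+2^N\leq B(x_i)+2^N.\]
In both cases $\ell(X^N\res(i+1))<b_i$.

Now let $X^N\neq Y^N$ be paths, and fix a large $i_0$. Put $f(i_0)=b_{i_0}$, and let $f(i+1)$ be the largest value of $X^0$ or $Y^0$ at a position at most $f(i)$. If $f(i)\geq b_i$, then both $X^N(i+1)$ and $Y^N(i+1)$ appear at these positions, and one of them is $b_{i+1}$. So by induction $f(i)\geq b_i\geq B(i)$ for all $i\geq i_0$. Hence $Z\oplus X^0\oplus Y^0$ computes $Z_{N+1}$, and so computes $D$.

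If $Z\oplus Y_k$ computed $D$, it would therefore compute $Z'$. This is impossible, as $Y_k$ is $1$-generic over $Z$.
\end{proof}

\begin{claim}
Statement (2) holds.
\end{claim}
\begin{proof}
For $j<N$ we have
\[ (Z_j\oplus X^j)'\leq_T Z_{j+1}\oplus X^j\leq_T Z_{j+1}\oplus X^{j+1},\]
by reductions which do not depend on the path. So a single functional computes $(Z\oplus X^0)^{(N)}$ from $Z_N\oplus X^N$ for every $X^N\in[S_N]$. A $\Pi^0_N$ property is decided by one bit of the $N$th jump. The computation of this bit from $Z_N\oplus D^N$ has finite use, and $Y^N_k\res k=D^N\res k$.
\end{proof}

\begin{claim}
Statement (3) holds.
\end{claim}
\begin{proof}
Fix a computable function $q$ with $U_n=O^0_{q(n)}$. Call a string $\nu$ \emph{bad} if $\Gamma_0(\nu)$ is defined and, for some $n$, has no extension in $U_n$. The set of bad strings is c.e.\ in $Z_1$, and no initial segment of $D^1$ is bad. Since $D^1$ is $1$-generic over $Z_1$, some $\nu\subset D^1$ has no bad extension. Lengthen $\nu$ along $D^1$ so that $\delta\subseteq\Gamma_0(\nu)$ and none of $|\nu|+1,\ldots,|\nu|+k$ is a perfect square.

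For $s=(n_1,\ldots,n_i)$ with $i\leq k$, let
\[ \tau_s=\Gamma_0\big(\nu\cat2q(n_1)\cat\cdots\cat2q(n_i)\big).\]
This is defined, because step (iii) is not used beyond $\nu$. As $\nu$ has no bad extension, $\tau_{s\cat n}$ has an extension in $U_n$, and hence so does its initial segment $\tau_s\cat2q(n)$. By (ii), $\tau_{s\cat n}$ is the first extension of $\tau_s\cat2q(n)$ enumerated into $O^0_{q(n)}$. So it belongs to $U_n$, and $Z$ can find it from $\tau_s$ by searching.
\end{proof}

This proves the lemma.
\end{proof}

\begin{lemma}\label{lem:degree}
Let $Z=\emptyset^{(n)}$ with $n\geq1$. There is an arithmetical degree $\mathbf{d}\geq\mathbf{0}^{(n)}$ such that:
\begin{enumerate}
\item $\mathbf{d}$ is the least element of a path spectrum.
\item Each finite restriction of a $\mathbf{d}$-computable isomorphism between computable structures is $k$-good over $Z$ for every $k$.
\item No computable structure with a $\Sigma^0_7(Z)$ index set has degree of categoricity $\mathbf{d}$.
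\end{enumerate}
\end{lemma}
\begin{proof}
Take $D$ and the $Y_k$ from Lemma \ref{lem:tower}, and let $\mathbf{d}$ be the degree of $Z\oplus D$. Then (1) follows from Lemma \ref{lem:leftmost}.

For (2), let $p$ be a finite restriction of the isomorphism $\Phi^{Z\oplus D}$. For a string $\tau$, let $f_\tau$ be the finite map computed by $\Phi^{Z\oplus\tau}$ within $|\tau|$ steps on inputs below $|\tau|$. Since $Z\geq_T\emptyset'$, it can decide whether $f_\tau$ is a partial isomorphism. Let $U_m$ be the set of strings with an initial segment $\tau$ such that $f_\tau$ is a partial isomorphism covering $m$. Choose $\delta\subset D$ with $p\subseteq f_\delta$, and take $(\tau_s)$ from Lemma \ref{lem:tower}(3). For $s\neq\emp$, let $p_s=f_\tau$ for the longest $\tau\subseteq\tau_s$ such that $f_\tau$ is a partial isomorphism. With $p_{\emp}=p$, these maps show that $p$ is $k$-good over $Z$.

For (3), suppose that $\mc{A}$ is $\mathbf{d}$-computably categorical and its index set $I$ is $\Sigma^0_7(Z)$. The statement
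\[ \forall e\,\big(e\in I\rightarrow\exists i\,(\Phi_i^{Z\oplus X}\text{ is an isomorphism from $\mc{A}$ onto $\mc{M}_e$})\big)\]
is a $\Pi^0_7$ property of $Z\oplus X$. It holds for $X=D$, and so for some $X=Y_k$. Then the degree of $Z\oplus Y_k$ is in the categoricity spectrum of $\mc{A}$, but is not above $\mathbf{d}$.
\end{proof}

\begin{thmB}
There is an arithmetical degree $\mathbf{d}\geq\mathbf{0}'$ which is the least element of a path spectrum but is not a degree of categoricity.
\end{thmB}
\begin{proof}
Take $\mathbf{d}$ from Lemma \ref{lem:degree} with $Z=\emptyset'$. Since $\mathbf{d}$ is arithmetical, there are $m\geq1$ and $C\leq_T\emptyset^{(m)}$ such that $C$ is not $\Sigma^0_3$ in $\mathbf{d}$. Let $\mc{A}$ be $\mathbf{d}$-computably categorical. We claim that a computable structure $\mc{B}$ is isomorphic to $\mc{A}$ if and only if the empty map from $\mc{A}$ to $\mc{B}$ is $2m$-good over $\emptyset'$.

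If $\mc{B}\cong\mc{A}$, then $\mathbf{d}$ computes an isomorphism, and Lemma \ref{lem:degree}(2) applies. Suppose instead that the empty map is $2m$-good but $\mc{B}\not\cong\mc{A}$. Take $(\mc{N}_x)$ from Lemma \ref{lem:pairs}. Then $x\in C$ exactly when $\mc{N}_x\cong\mc{A}$, that is, exactly when $\mathbf{d}$ computes an isomorphism from $\mc{A}$ to $\mc{N}_x$. This makes $C$ $\Sigma^0_3$ in $\mathbf{d}$, a contradiction.

So the index set of $\mc{A}$ is $\Sigma^0_3(\emptyset')$. By Lemma \ref{lem:degree}(3), $\mathbf{d}$ is not the degree of categoricity of $\mc{A}$.
\end{proof}

For prime models the same argument works over every $\emptyset^{(n)}$, because primeness takes the place of Lemma \ref{lem:pairs}.

\begin{thmD}
For each $n$ there is an arithmetical degree of categoricity $\mathbf{d}\geq\mathbf{0}^{(n)}$ which is not the degree of categoricity of any computable prime model.
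\end{thmD}
\begin{proof}
We may assume that $n\geq2$. Take $\mathbf{d}$ from Lemma \ref{lem:degree} with $Z=\emptyset^{(n)}$. By Theorem \ref{thm:char}, $\mathbf{d}$ is a degree of categoricity. Let $\mc{A}$ be a $\mathbf{d}$-computably categorical prime model. For a computable structure $\mc{B}$, consider the condition
\[ \forall m\,\exists p\,\forall k\;\big(\text{$p$ is a partial isomorphism from $\mc{A}$ to $\mc{B}$, covers $m$, and is $k$-good over $Z$}\big).\]
By Lemma \ref{lem:degree}(2), this holds if $\mc{B}\cong\mc{A}$. Conversely, suppose that it holds. A map which is $k$-good for all $k$ preserves all first-order formulas. So $\mc{B}$ is elementarily equivalent to $\mc{A}$, and every type realized in $\mc{B}$ is realized in $\mc{A}$ and is therefore principal. By the uniqueness of countable atomic models, $\mc{B}\cong\mc{A}$.

Thus the index set of $\mc{A}$ is $\Pi^0_6(Z)$. By Lemma \ref{lem:degree}(3), $\mathbf{d}$ is not the degree of categoricity of $\mc{A}$.
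\end{proof}

\end{document}
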